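\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lin}{\mathrm{lin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Triangles in all dimensions and Vitali sets\footnote{2020 AMS subject classification 03E35, 03E25, 14P99, 05C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If ZFC is consistent, then so is the following theory: ZF+DC holds, there is no Vitali set, and for every dimension $d$ and every triangle, $\R^d$ has a countable coloring with no monochromatic similar copy of that triangle. In contrast, there is a linear hypergraph of arity six on $\R$ which is countably chromatic in ZFC, but whose countable colorings yield Vitali sets in ZF.
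\end{abstract}

\section{Introduction}

Many hypergraphs of Euclidean geometry have countable chromatic number in ZFC \cite{ceder, schmerl}. The colorings are usually read off a Hamel basis or a transcendence basis, and one would like to know how much choice they really carry. The existence of a Vitali set is a natural benchmark. Zapletal raised the following test case for $d=3$ in \cite{z:vitali}, and in general in \cite[Question 1.2]{z:equilateral}.

\begin{question}
\label{mainquestion}
Assume ZF+DC, let $d\geq 3$, and suppose that $\R^d$ has a countable coloring with no monochromatic equilateral triangle. Must there be a Vitali set?
\end{question}

\noindent This paper gives a negative answer, for all shapes of triangles at once and with no large cardinal assumption. The result covers two classes of hypergraphs; the first is the one studied in \cite{z:vitali}.

\begin{definition}
\label{admissibledefinition}
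\begin{enumerate}
\item Let $X$ be a standard Borel abelian group. Let $g_0, g_1, g_2$ be Borel endomorphisms of $X$ such that each $g_j$ and each $g_j+g_k$ for $j\neq k$ is injective. The associated \emph{slim linear hypergraph} consists of the three-element sets which have an enumeration satisfying $g_0(x_0)+g_1(x_1)+g_2(x_2)=0$.
\item Let $d\geq 1$ and let $\Lambda$ be a nonempty finite set of positive reals. The \emph{similarity hypergraph} $\Gamma(d,\Lambda)$ consists of the three-element subsets of $\R^d$ all of whose enumerations satisfy $|x_0-x_1|^2/|x_0-x_2|^2\in\Lambda$.
\item A hypergraph is \emph{admissible} if it is a similarity hypergraph, or a finite union of slim linear hypergraphs on one group.
\end{enumerate}
\end{definition}

\begin{example}
$\Gamma(d,\{1\})$ is the hypergraph of equilateral triangles in $\R^d$. Given finitely many triangles, collinear ones allowed, all their similar copies in $\R^d$ belong to a single hypergraph $\Gamma(d,\Lambda)$.
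\end{example}

\begin{theorem}
\label{maintheorem}
In some c.c.c.\ forcing extension, there is a set $C$ of reals such that the model $L(\R,C)$ satisfies the following:

\begin{enumerate}
\item ZF+DC, and every admissible hypergraph has countable chromatic number;
\item no Vitali set exists;
\item the equivalence relation $\mathbb{E}_1$ has no complete countable section.
\end{enumerate}
\end{theorem}

\begin{corollary}
If ZFC is consistent, then so is ZF+DC together with the following two statements. There is no Vitali set. For every $d\geq 1$ and every set $F\subseteq\R^d$ with at least three points, $\R^d$ is a union of countably many sets, none of which contains a similar copy of $F$.
\end{corollary}

\noindent The closest earlier result is \cite[Theorem 1.4]{z:vitali}. Starting from an inaccessible cardinal, it obtains the same three items for a given finite union of slim linear hypergraphs, and so for triangles in the plane. Theorem~\ref{maintheorem} adds all higher dimensions and removes the inaccessible cardinal; both tasks were left open there. In \cite{z:equilateral}, equilateral triangles in all dimensions are colored without coloring the isosceles triangles in the plane, again from an inaccessible cardinal, but Vitali sets are not excluded. For algebraic graphs without perfect cliques they are excluded in \cite{z:ngraphs}. More recently, Zapletal \cite{z:bpi} showed without large cardinals that ZF+DC and the Boolean Prime Ideal Theorem do not yield a Vitali set. Compactness arguments, however, do not apply to colorings with infinitely many colors, and in the related models of \cite[Example 5.6]{kz} the equilateral triangles in the plane are uncountably chromatic. For another inaccessible-free consistency result in this area, see \cite{hs}.

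One might hope that every algebraic hypergraph which ZFC can color can also be colored without creating a Vitali set. This fails already for linear equations.

\begin{theorem}
\label{maintheorem2}
Let $\Gamma_6$ consist of the six-element subsets of $\R$ which have an enumeration satisfying $(x_0-x_1)-(x_2-x_3)=3(x_4-x_5)$.

\begin{enumerate}
\item \textnormal{(ZFC)} $\Gamma_6$ has countable chromatic number.
\item \textnormal{(ZF)} If $\Gamma_6$ has countable chromatic number, then a Vitali set exists.
\end{enumerate}
\end{theorem}

Several problems remain. I do not know whether a countable coloring of the isosceles triangles in $\R^2$ yields a Vitali set, or whether Theorem~\ref{maintheorem2} has an algebraic analogue in arity three. The model of Theorem~\ref{maintheorem} is not obtained as a balanced extension of a Solovay model. I make no claim that it shares the further features of the model of \cite{z:vitali}, such as the uncountable chromatic number of the diagonal Hamming graph.

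The proof takes from \cite{z:vitali} the idea of amalgamating generic colorings of a hypergraph and of its remainder graphs along a finite support iteration of length $\gw_1$. There, following \cite[Section 11.6]{lz}, the iteration is an auxiliary device which controls a $\gs$-closed poset. Here it produces the model itself. Section~\ref{remaindersection} introduces the new remainder graphs. They depend on a chain of vector subspaces of $\R$, which will later be supplied by the symmetries of the iteration. Section~\ref{cccsection} treats the posets of finite colorings. Section~\ref{iterationsection} defines the iteration and proves its key recurrence property, from which Section~\ref{finalsection} derives Theorem~\ref{maintheorem}. Section~\ref{problematicsection} contains the negative results.

A \emph{coloring} of a hypergraph is a function on its vertices which is constant on no hyperedge. A \emph{Vitali set} meets each coset of $\Q$ in $\R$ exactly once. $\mathbb{E}_1$ is the relation of eventual equality on $\R^\gw$, and a \emph{complete countable section} meets each equivalence class in a nonempty countable set. A \emph{box} is a product of bounded open intervals with rational endpoints. Standard facts about forcing and descriptive set theory can be found in \cite{jech, kechris}. The base theory is ZFC unless stated otherwise.

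\section{Remainder graphs}
\label{remaindersection}

The remainder graph of \cite{z:vitali} connects two points outside a given set if they form a hyperedge with a point inside it. I will use substitutes for this graph, designed with the following property in mind. Throughout this section, $I$ is an index set of cardinality $\aleph_0$ or $\aleph_1$. A subset of $I$ is \emph{small} if its cardinality is less than $|I|$, and to \emph{thin out} is to replace $I$ with a subset which is not small.

\begin{definition}
A sequence $\langle z_i,w_i\colon i\in I\rangle$ of pairs of vertices of a graph is \emph{separated} if there are no $i,j\in I$ such that $z_i$ is adjacent to $w_j$. It is \emph{separable} if it can be thinned out to a separated sequence.
\end{definition}

\noindent The case $z_i=w_i$ is allowed, and the roles of the two coordinates are symmetric.

The linear case is a restatement of \cite[Example 2.6]{z:vitali}. Let $\Gamma$ be a finite union of slim linear hypergraphs on $X$, with a fixed list of defining triples $g_0,g_1,g_2$. A subgroup $B\subseteq X$ is \emph{$\Gamma$-closed} if $x\in B\leftrightarrow g(x)\in B$ holds for all the maps $g=g_j$ and $g=g_j+g_k$, $j\neq k$, arising from these triples. For such $B$, let $\Delta(\Gamma,B)$ be the graph on $X\setminus B$ connecting $z,w$ if $g_j(z)+g_k(w)\in B$ for some defining triple and some $j\neq k$. It has no loops, as $B$ is $\Gamma$-closed.

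\begin{proposition}
\label{linearproposition}
Let $\Gamma$ and $B$ be as above.
\begin{enumerate}
\item If a hyperedge has some but not all of its points in $B$, then it has two points outside $B$, and they are adjacent in $\Delta(\Gamma,B)$.
\item Every sequence $\langle z_i,w_i\colon i\in I\rangle$ of nonadjacent pairs in $\Delta(\Gamma,B)$ is separable.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) is immediate from the definitions. For (2), adjacency depends only on the $B$-cosets of the two points. Each coset is adjacent to finitely many cosets, since $g_j(z)+g_k(w)\in B$ determines $w+B$ from $z+B$. Thin out so that each of the maps $i\mapsto z_i+B$ and $i\mapsto w_i+B$ is constant or injective. If one is constant, the sequence is separated. If both are injective, then for each $i$ there are only finitely many $j$ such that $z_i$ is adjacent to $w_j$ or $z_j$ to $w_i$. A recursion of length $|I|$ then yields a separated subsequence.
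\end{proof}

In dimension three and higher, two vertices of a triangle of a given shape may leave infinitely many options for the third, and a different argument is needed. For the rest of the section, fix a similarity hypergraph $\Gamma=\Gamma(d,\Lambda)$, a real closed subfield $K\subseteq\R$ containing $\Lambda$, and a family $\mathcal{A}$ of $K$-linear subspaces of $\R$ which contain $K$ and are linearly ordered by inclusion.

\begin{definition}
Let $z\in\R^d\setminus K^d$.
\begin{enumerate}
\item $\lin(z)\subseteq\R$ is the $K$-linear span of $1$ and the coordinates of $z$.
\item $z$ is \emph{spherical} if $|z|^2\in\lin(z)$, and \emph{flat} otherwise. These are the two \emph{kinds} of points.
\item $U(z)$ is the largest proper subspace of $\lin(z)$ of the form $\lin(z)\cap A$ with $A\in\mathcal{A}\cup\{K\}$.
\item Go through the coordinates of $z$ in order, and retain those which are not in the span of $U(z)$ and the preceding coordinates. The $K$-linear functional $\theta_z\colon\lin(z)\to K$ is equal to $0$ on $U(z)$ and to $1$ at each retained coordinate.
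\end{enumerate}
\end{definition}

\noindent The details of (4) serve only to make the choice canonical. What matters is that $\theta_z$ is nonzero and vanishes on $U(z)\supseteq K$.

Suppose that $z$ is spherical. Let $u\in K^d$ be the nonzero vector obtained by applying $\theta_z$ to the coordinates of $z$. The number $\theta_z(|z|^2)-2u\cdot z$ belongs to $\lin(z)$, and it is nonzero because $\theta_z$ maps it to $-2|u|^2$. Let $\delta(z)$ be its absolute value, and put
\[
r(z)=\frac{\delta(z)}{4|u|},\qquad \eps(z)=\frac{\min(\Lambda)\,\delta(z)}{2}.
\]
For $y\in K^d$, the number $|z-y|^2$ belongs to $\lin(z)$, and $\theta_z$ maps it to $\theta_z(|z|^2)-2u\cdot y$. Therefore
\begin{equation}
\label{nearequation}
y\in K^d\text{ and }|z-y|<r(z)\quad\text{imply}\quad \bigl|\theta_z(|z-y|^2)\bigr|\geq\delta(z)/2.
\end{equation}
For flat points, put $r(z)=1$.

\begin{definition}
For $z,w\in\R^d\setminus K^d$, write $z\to w$ if either
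\begin{itemize}
\item $z$ is flat, and $|z-w|^2-\lambda|z|^2\in\lin(z)$ for some $\lambda\in\Lambda$; or
\item $z$ is spherical, $|z-w|^2\in\lin(z)$, and $\bigl|\theta_z(|z-w|^2)\bigr|\geq\eps(z)$.
\end{itemize}
The graph $\Delta(\Gamma,K,\mathcal{A})$ on $\R^d\setminus K^d$ connects $z,w$ if they are of the same kind and both $z\to w$ and $w\to z$ hold.
\end{definition}

\noindent Note that $z\to z$ never holds. The graph accounts only for small triangles. This will suffice, since the color of a point can include a small neighborhood of it, as in \cite{z:equilateral}.

\begin{proposition}
\label{smallproposition}
Suppose that $e\in\Gamma$ has some but not all of its points in $K^d$, and that its diameter is less than $r(z)$ for each $z\in e\setminus K^d$. Then $e$ has two points outside $K^d$. If they are of the same kind, they are adjacent in $\Delta(\Gamma,K,\mathcal{A})$.
\end{proposition}

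\begin{proof}
Write $e=\{y,z,w\}$ with $y\in K^d$ and $z\notin K^d$. If $w\in K^d$, then $|z-y|^2\in\Lambda\cdot|w-y|^2\subseteq K$. This makes $z$ spherical and contradicts (\ref{nearequation}). Thus $w\notin K^d$. Take $\lambda\in\Lambda$ such that $|z-w|^2=\lambda|z-y|^2$. Then $z\to w$ follows by expanding the right-hand side if $z$ is flat, and from (\ref{nearequation}) if $z$ is spherical. Symmetrically, $w\to z$.
\end{proof}

Separability in this graph rests on two algebraic propositions. The first is akin to the fact that linear dependence over the smaller field is an equation in pairs of algebraically closed fields; see \cite{mpz}. An $I\times I$ matrix over a field has \emph{finite rank} if the sizes of its nonzero minors are bounded. Equivalently, its entries are of the form $f_i\cdot g_j$ for vectors $f_i,g_j$ of a fixed finite length. By the first description, the notion does not depend on the field containing the entries.

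\begin{proposition}
\label{rankproposition}
Let $z_i,w_i\in\R^d\setminus K^d$ for $i\in I$, let $\lambda\in K$, and put $e_{ij}=|z_i-w_j|^2-\lambda|z_i|^2$. After thinning out, one of the following holds:
\begin{enumerate}
\item[(i)] $e_{ij}\notin\lin(z_i)$ whenever $i\neq j$;
\item[(ii)] $e_{ij}\in\lin(z_i)$ for all $i,j$, and the matrix $(\theta_{z_i}(e_{ij}))$ has finite rank.
\end{enumerate}
\end{proposition}

\begin{proof}
Thin out so that the spaces $\lin(z_i)$ have the same dimension $n$, and choose their bases $b_i^1,\dots,b_i^n$. The field $K$ has characteristic zero and is algebraically closed in $\R$. So $\R$ is a regular extension of $K$, and the $(n+1)$-fold tensor power of $\R$ over $K$ is an integral domain \cite[Chapter VIII, \S4]{lang}. Let $F$ be its field of fractions, and let $\gs_0,\dots,\gs_n\colon\R\to F$ be the embeddings given by the factors. For reals $s_0,\dots,s_n$,
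\[
\det(\gs_a(s_k))_{a,k\leq n}=\sum_\pi\mathrm{sgn}(\pi)\,s_{\pi(0)}\otimes\dots\otimes s_{\pi(n)},
\]
and this is nonzero exactly when $s_0,\dots,s_n$ are linearly independent over $K$. The same holds for $n$ reals and $\gs_1,\dots,\gs_n$. Hence there are unique $c_{ij}^k\in F$ such that
\[
\gs_a(e_{ij})=\sum_{k=1}^nc_{ij}^k\gs_a(b_i^k)\quad\text{for }a=1,\dots,n.
\]
Put $\rho_{ij}=\gs_0(e_{ij})-\sum_kc_{ij}^k\gs_0(b_i^k)$. By the determinant criterion, $\rho_{ij}=0$ if and only if $e_{ij}\in\lin(z_i)$. In that case the $c_{ij}^k$ lie in $K$ and are the coordinates of $e_{ij}$ in the chosen basis.

Since $e_{ij}=(1-\lambda)|z_i|^2-2z_i\cdot w_j+|w_j|^2$, each matrix $(\gs_a(e_{ij}))$ has rank at most $d+2$. The entries $c_{ij}^k$ and $\rho_{ij}$ are linear combinations of $\gs_0(e_{ij}),\dots,\gs_n(e_{ij})$ with coefficients independent of $j$. So the matrices $(c_{ij}^k)$ and $(\rho_{ij})$ have finite rank too. Write $\rho_{ij}=f_i\cdot g_j$, and thin out so that the sum of the dimensions of the spans of $\{f_i\colon i\in I\}$ and $\{g_j\colon j\in I\}$ is as small as possible.

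If now $\rho$ is identically zero, then (ii) holds, because $\theta_{z_i}(e_{ij})=\sum_k\theta_{z_i}(b_i^k)c_{ij}^k$. Suppose it is not. By minimality, a subspace which omits some $g_j$ contains $g_j$ only for a small set of indices $j$, and likewise for the vectors $f_i$. Thus only a small set of rows and columns of $\rho$ vanish identically, and every other row or column has a small set of zeros. As $|I|$ is regular, a recursion of length $|I|$ thins out $I$ so that (i) holds.
\end{proof}

The second proposition exploits the boundedness of spheres. For a finite-dimensional $K$-subspace $W\subseteq\R$ and $k\in\gw$, let
\[
S(W,k)=\{w\in W^d\colon \exists a\in K^d\ \ |a|\leq k,\ |w-a|\leq k,\text{ and }|w-a|^2\in K\}.
\]
Completing the square shows that every spherical point of $W^d$ belongs to some $S(W,k)$.

\begin{proposition}
\label{boundedproposition}
Fix $W$, $k$, and a spherical point $z$. The numbers $\theta_z(|z-w|^2)$, for those $w\in S(W,k)$ with $|z-w|^2\in\lin(z)$, form a bounded subset of $\R$.
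\end{proposition}

\begin{proof}
Let $B\subseteq\R$ be the $K$-algebra generated by $W$ and $\lin(z)$. For every nonzero $b\in B$ there is a $K$-algebra homomorphism $\phi\colon B\to K$ with $\phi(b)\neq 0$. Indeed, $B$ is finitely generated, so by the Hilbert basis theorem this asks for a solution in $K$ of finitely many polynomial equations and one inequation over $K$. The generators of $B$ solve this system in $\R$, and $K$ is an elementary submodel of $\R$ \cite[Section 3.3]{marker}.

It follows that the restrictions of such homomorphisms span the dual of $\lin(z)$. So $\theta_z$ is a finite linear combination of them, and it is enough to bound $\phi(|z-w|^2)$ for one fixed $\phi$. Apply $\phi$ to vectors coordinatewise. If $a$ witnesses $w\in S(W,k)$, then $|\phi(w)-a|^2=\phi(|w-a|^2)=|w-a|^2$, and so $|\phi(w)|\leq 2k$. Therefore
\[
0\leq\phi(|z-w|^2)=|\phi(z)-\phi(w)|^2\leq(|\phi(z)|+2k)^2.\qedhere
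\]
\end{proof}

\begin{definition}
Let $W,k$ be as above and let $m\geq 1$ be an integer. A pair $\langle z,w\rangle$ of spherical points is \emph{$(W,k,m)$-tame} if
\begin{enumerate}
\item $w\in S(W,k)$;
\item $\bigl|\theta_z(|z-v|^2)\bigr|\leq m$ for all $v\in S(W,k)$ with $|z-v|^2\in\lin(z)$;
\item either $|z-w|^2\notin\lin(z)$, or $\bigl|\theta_z(|z-w|^2)\bigr|\leq\eps(z)-1/m$.
\end{enumerate}
\end{definition}

\noindent By Proposition~\ref{boundedproposition}, if $z,w\in W^d$ are nonadjacent spherical points, then one of $\langle z,w\rangle$ and $\langle w,z\rangle$ is $(W,k,m)$-tame for some $k,m$.

\begin{theorem}
\label{separationtheorem}
A sequence $\langle z_i,w_i\colon i\in I\rangle$ of nonadjacent pairs in $\Delta(\Gamma,K,\mathcal{A})$ is separable under each of the following assumptions:
\begin{enumerate}
\item[(a)] every pair contains a flat point;
\item[(b)] all points are spherical, and there is $A\in\mathcal{A}$ such that $z_i\notin A^d$ for all $i$ and $\lin(z_i)\cap\lin(w_j)\subseteq A$ for all $i\neq j$;
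\item[(c)] $|I|=\aleph_0$, and all pairs are $(W,k,m)$-tame for the same $W,k,m$;
\item[(d)] $|I|=\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), thin out so that the kinds of $z_i$ and $w_i$ do not depend on $i$. If the two kinds differ, the sequence is separated. Otherwise, all points are flat. Thinning out and exchanging the coordinates if necessary, assume that $z_i\not\to w_i$ for all $i$. Apply Proposition~\ref{rankproposition} to each $\lambda\in\Lambda$ in turn. Alternative (ii) fails at $i=j$, so (i) occurs each time. In the end, $z_i\not\to w_j$ for all $i,j$.

For (b), suppose that $z_i,w_j$ are adjacent. Then $i\neq j$, and
\[
|z_i-w_j|^2\in\lin(z_i)\cap\lin(w_j)\subseteq\lin(z_i)\cap A.
\]
The last space is a proper subspace of $\lin(z_i)$ because $z_i\notin A^d$. So it is contained in $U(z_i)$, and $\theta_{z_i}$ vanishes on it. This contradicts $z_i\to w_j$.

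In (c), all points are spherical and $z_i\not\to w_i$ for all $i$. In (d), the same can be assumed by (a), after thinning out and possibly exchanging the coordinates. In both cases, apply Proposition~\ref{rankproposition} with $\lambda=0$. Alternative (i) gives a separated sequence. So assume that the numbers $t_{ij}=\theta_{z_i}(|z_i-w_j|^2)$ are all defined and form a real matrix of finite rank. It suffices to thin out so that $|t_{ij}|<\eps(z_i)$ for all $i,j$.

In (c), $|t_{ij}|\leq m$ and $|t_{ii}|\leq\eps(z_i)-1/m$ hold for all $i,j$. The columns of the matrix thus form a bounded subset of a finite-dimensional subspace of $\ell^\infty(I)$. Thin out so that any two columns are at distance less than $1/m$. Then $|t_{ij}-t_{ii}|<1/m$, as required.

In (d), write $t_{ij}=f_i\cdot g_j$ with real vectors $f_i,g_j$. Since $I$ is uncountable, it can be thinned out so that for a single $m$ and all $i,j$, the inequalities $|t_{ii}|\leq\eps(z_i)-1/m$, $|f_i|\leq m$, and $|g_j-g_i|<1/m^2$ hold. Again $|t_{ij}-t_{ii}|<1/m$.
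\end{proof}

\section{C.c.c.\ coloring posets}
\label{cccsection}

From now on, each standard Borel group is identified with an isomorphic copy on a Borel subset of $\R$. The vertices of all graphs and hypergraphs below are then points of Euclidean spaces.

\begin{definition}
For a graph or hypergraph $\Gamma$, let $R(\Gamma)$ be the set of its finite partial colorings with values in $\gw$, ordered by reverse inclusion. A \emph{frame} for $q\in R(\Gamma)$ is a finite sequence of pairs $\langle O_k,n_k\rangle$ such that the $O_k$ are pairwise disjoint boxes covering $\dom(q)$, each $O_k$ contains exactly one point of $\dom(q)$, and that point has color $n_k$.
\end{definition}

\noindent There are countably many frames, and the union of two conditions with a common frame is a function. Any vertex can be added to a condition with an unused color, so $R(\Gamma)$ adds a coloring of all ground model vertices.

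For an admissible hypergraph $\Gamma$, call a frame for $q$ \emph{safe} in the following circumstances. In the linear case, require that every point of $\bigcup_kO_k$ which forms a hyperedge with two points of $\dom(q)$ belongs to $\dom(q)$. In the similarity case, require that every hyperedge covered by boxes of the frame which have one common color is contained in a single box.

\begin{proposition}
\label{safeproposition}
Let $\Gamma$ be admissible. Every condition in $R(\Gamma)$ has a safe frame. If a frame is safe for two conditions, then they are compatible.
\end{proposition}

\begin{proof}
In the linear case, only finitely many points form a hyperedge with two points of $\dom(q)$, so any frame with small enough boxes is safe. If a frame is safe for $q_0$ and $q_1$, then a hyperedge in $\dom(q_0\cup q_1)$ has two points in one of the two domains, and hence all three. So it is not monochromatic.

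In the similarity case, let $Z$ be the set of ordered triples which, in each of their orderings $x_0,x_1,x_2$, satisfy $|x_0-x_1|^2=\lambda|x_0-x_2|^2$ for some $\lambda\in\Lambda$. This set is closed, and it consists of the enumerations of hyperedges and the constant triples. No nonconstant monochromatic triple from $\dom(q)$ lies in $Z$, so any frame with small enough boxes is safe. If a frame is safe for $q_0$ and $q_1$, a monochromatic hyperedge of $q_0\cup q_1$ would lie in a single box. But a box contains at most two points of $\dom(q_0\cup q_1)$.
\end{proof}

For graphs, separation plays the role of safety. The following is immediate from the definitions.

\begin{proposition}
\label{frameproposition}
Let $\Delta$ be a graph. Let $q_i\in R(\Delta)$ for $i\in I$ have a common frame $\langle O_k,n_k\rangle_k$, and let $z_i^k$ be the point of $\dom(q_i)$ in $O_k$. Whenever $n_k=n_l$, including the case $k=l$, the sequence $\langle z_i^k,z_i^l\colon i\in I\rangle$ consists of nonadjacent pairs. If all these sequences are separated, then the conditions $q_i$ are pairwise compatible.
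\end{proposition}

\begin{corollary}
\label{knastercorollary}
The posets $R(\Gamma)$ for admissible $\Gamma$, as well as the posets $R(\Delta(\Gamma,B))$ and $R(\Delta(\Gamma,K,\mathcal{A}))$, have the Knaster property. So does any finite support product of them.
\end{corollary}

\begin{proof}
For $R(\Gamma)$, use Proposition~\ref{safeproposition}. In the other two cases, thin out a given $\aleph_1$-sequence of conditions to one with a common frame. Then apply Proposition~\ref{linearproposition}(2) or Theorem~\ref{separationtheorem}(d) finitely many times, and use Proposition~\ref{frameproposition}. The Knaster property is preserved by finite support products.
\end{proof}

\section{A symmetric iteration}
\label{iterationsection}

View $2^\gw$ as a group under coordinatewise addition modulo $2$. In the ground model $V$, let $T$ be the group of finitely supported functions from $\gw_1$ to $2^\gw$. It is abelian, and each element is its own inverse. For $\gb<\gw_1$ let
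\[
T_\gb=\{t\in T\colon t\restriction\gb=0\},\qquad H_\gb=\{t\in T_\gb\colon\text{each }t(\gamma)\text{ is eventually zero}\}.
\]
When $T$ acts on a poset by automorphisms, it also acts on names, and $(t\tau)^{tG}=\tau^G$ for each generic filter $G$. For a subgroup $H\subseteq T$, a name $\tau$ is \emph{$H$-invariant} if $\Vdash h\tau=\tau$ for all $h\in H$; in other words, $\tau^{hG}=\tau^G$ for all $h\in H$ and all generic $G$.

Code admissible hypergraphs by reals in the usual way. A code $a$ specifies either $d$ and $\Lambda$, or Borel codes for a group and for finitely many defining triples. Being a code is a coanalytic property, hence absolute. Write $\Gamma_a$ for the coded hypergraph and $X_a$ for its set of vertices.

By recursion on $\ga\leq\gw_1$, I define a finite support iteration $P_\ga$ together with an action of $T$ on it. The actions will commute with restrictions to earlier stages, and $T_\ga$ will act trivially on $P_\ga$. At limit stages, take the direct limit. For the successor step, let $G_\ga\subseteq P_\ga$ be generic, write $G_\gamma$ for its restriction to $P_\gamma$, and make the following definition in $V[G_\ga]$.

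\begin{definition}
\label{iteranddefinition}
\begin{enumerate}
\item $K_\ga=\bigcup_{\gamma<\ga}(\R\cap V[G_\gamma])$.
\item For $\gb<\ga$, $A_{\ga\gb}$ is the union of all sets $\tau^{G_\ga}$, where $\tau$ is an $H_\gb$-invariant $P_\ga$-name for a finite-dimensional $K_\ga$-subspace of $\R$. Put $\mathcal{A}_\ga=\{A_{\ga\gb}\colon\gb<\ga\}$.
\item For a code $a\in K_\ga$, the graph $\Delta_{\ga a}$ is $\Delta(\Gamma_a,X_a\cap K_\ga)$ in the linear case, and $\Delta(\Gamma_a,K_\ga,\mathcal{A}_\ga)$ in the similarity case.
\item $Q_\ga$ is the finite support product of the posets $R(\Gamma_a)$ for all codes $a\in V[G_\ga]$ and the posets $R(\Delta_{\ga a})$ for all codes $a\in K_\ga$. These factors are indexed by the points $\langle a,0\rangle$ and $\langle a,1\rangle$ of $\R^2$ respectively.
\end{enumerate}
\end{definition}

\noindent The assumptions of Section~\ref{remaindersection} are met. If $\ga>0$, then $K_\ga$ is a real closed field, and it has a $T$-invariant name since $V[tG_\gamma]=V[G_\gamma]$. The names in (2), which may be taken from a fixed set of representatives, are closed under sums of subspaces and include a name for $K_\ga$. So $A_{\ga\gb}$ is a $K_\ga$-subspace containing $K_\ga$. As $\gb$ grows, $H_\gb$ shrinks and $A_{\ga\gb}$ grows, so $\mathcal{A}_\ga$ is a chain. If $a\in K_\ga$ codes $\Gamma(d,\Lambda)$, then $\Lambda\subseteq K_\ga$. In the linear case, $X_a\cap K_\ga$ is $\Gamma_a$-closed: if $g$ is a Borel injection coded in $V[G_\gamma]$, then $x\in V[G_\gamma]\leftrightarrow g(x)\in V[G_\gamma]$ by analytic absoluteness.

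Since $T$ is abelian, the class of names in (2) is closed under the action of $T$. So $G_\ga$ and $tG_\ga$ yield the same spaces $A_{\ga\gb}$ for every $t\in T$. Thus all objects in Definition~\ref{iteranddefinition} have $T$-invariant names. Put
\[
P_{\ga+1}=P_\ga*(2^{<\gw}\times\dot Q_\ga),\qquad t\langle p,s,\dot q\rangle=\langle tp,\ s+(t(\ga)\restriction|s|),\ t\dot q\rangle.
\]
Here $2^{<\gw}$ is the Cohen poset, and $\dot q$ ranges over a $T$-closed set of names representing all elements of $\dot Q_\ga$. This completes the recursion.

By Corollary~\ref{knastercorollary}, $P=P_{\gw_1}$ is c.c.c. Stage $\ga$ adds a Cohen real $x_\ga\in2^\gw$, colorings $c^0_{\ga a}$ of the hypergraphs $\Gamma_a\cap V[G_\ga]$, and colorings $c^1_{\ga a}$ of the graphs $\Delta_{\ga a}$. Replacing a generic filter $G$ with $tG$ replaces $x_\ga$ with $x_\ga+t(\ga)$, and it changes none of these colorings.

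The analysis of $P$ uses a linear relative of the $\Delta$-system lemma and of Neumann's separation lemma. It is essential that the root be canonical. Let $\mathcal{M}$ be a nonempty family of subspaces of a vector space, with a common finite bound on their dimensions. For a finite-dimensional subspace $W$, let $m(W)=\min\{\dim(M\cap W)\colon M\in\mathcal{M}\}$. The \emph{root} of $\mathcal{M}$ is the intersection of all finite-dimensional $W$ for which $m(W)$ attains its largest value. The root of the empty family is the zero subspace.

\begin{proposition}
\label{rootproposition}
Let $\mathcal{M}$ be a nonempty family as above. For every finite-dimensional subspace $W$ there is $M\in\mathcal{M}$ such that $M\cap W$ is contained in the root of $\mathcal{M}$.
\end{proposition}

\begin{proof}
Let $n$ be the largest value of $m$. The root is a finite intersection $W_1\cap\dots\cap W_k$ with $m(W_l)=n$ for all $l$. Let $W'=W+W_1+\dots+W_k$, and choose $M\in\mathcal{M}$ with $\dim(M\cap W')\leq n$. Since $\dim(M\cap W_l)\geq n$, it follows that $M\cap W\subseteq M\cap W'=M\cap W_l$ for every $l$.
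\end{proof}

\begin{theorem}
\label{recurrencetheorem}
Whenever $\gb<\ga\leq\gw_1$ and $p\in P_\ga$, there is $h\in H_\gb$ such that $h(\gb)\neq0$ and $hp$ is compatible with $p$.
\end{theorem}

\begin{proof}
Fix $\gb$ and argue by induction on $\ga$. For $\ga=\gb+1$, let $h$ flip one bit of $x_\gb$ beyond the length of the Cohen coordinate of $p$ at $\gb$; then $hp=p$. Limit stages are immediate, as supports are finite. Suppose then that the statement holds for some $\ga>\gb$, and let $\langle p,s,\dot q\rangle\in P_{\ga+1}$. Write $K=K_\ga$ and $A=A_{\ga\gb}$. It does no harm to strengthen $p$, so assume that it decides the following finite list of data.

\begin{itemize}
\item Pairwise disjoint boxes in $\R^2$ which cover the support of $\dot q$, each containing exactly one of its elements. I refer to the coordinates of $\dot q$ by these boxes.
\item For each coordinate: whether its factor is of the form $R(\Gamma_a)$ or $R(\Delta_{\ga a})$, whether $a$ is a linear or a similarity code, and a frame, which is safe if the factor is $R(\Gamma_a)$. I refer to the points in the domain of the coordinate by the boxes of this frame.
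\item For each coordinate in a factor $R(\Delta_{\ga a})$ with $a$ a similarity code: the kind of each of its points, and whether the point lies in $A^d$. Call the spherical points of these coordinates \emph{relevant}.
\item An $H_\gb$-invariant name $\dot W$ for a finite-dimensional $K$-subspace of $\R$ such that every relevant point in $A^d$ lies in $\dot W^d$. It exists by the definition of $A$.
\item For any two relevant points in $A^d$, possibly equal, which come from the same coordinate and have the same color: numbers $k,m$ and an order in which they form a $(\dot W,k,m)$-tame pair.
\end{itemize}

Let $G\subseteq P_\ga$ be a generic filter and work in $V[G]$. Each filter $G'$ in the orbit $H_\gb G$ is generic and yields the same extension, with the same $K$, $\mathcal{A}_\ga$, $A$, $Q_\ga$, and the same value $W$ of $\dot W$. Let $Y$ be the $K$-vector space with a basis of formal symbols $[x]$ for $x\in2^\gw$. If $p\in G'$, let $N(G')\subseteq\R$ be the sum of the spaces $\lin(z)$ over the relevant points $z$ of $\dot q^{G'}$, and let
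\[
M(G')=N(G')\oplus K[\dot x_\gb^{G'}]\subseteq\R\oplus Y.
\]
The dimensions of these spaces are bounded. Let $Z$ be the root of the family $\{M(G')\colon G'\in H_\gb G,\ p\in G'\}$. This family depends only on the orbit of $G$, so $Z$ has an $H_\gb$-invariant name.

\begin{claim}
\label{rootclaim}
$Z\cap\R\subseteq A$, and $[\dot x_\gb^{G'}]\notin Z$ for every $G'\in H_\gb G$.
\end{claim}

\begin{proof}
The space $Z\cap\R$ is finite-dimensional and has an $H_\gb$-invariant name, so it is contained in $A$ by definition. Next, let $F$ be the finite set of those $x\in2^\gw$ for which $[x]\in Z$. It has an $H_\gb$-invariant name $\dot F$. If the second statement fails, then some $p'\in P_\ga$ forces, for some fixed $n$, that $\dot x_\gb$ is the $n$-th element of $\dot F$ in the lexicographic order. The induction hypothesis gives $h\in H_\gb$ with $h(\gb)\neq0$ such that $p'$ and $hp'$ are compatible. A common lower bound forces both $\dot x_\gb$ and $\dot x_\gb+h(\gb)$ to be the $n$-th element of $\dot F$, which is impossible.
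\end{proof}

Now take $G$ containing $p$. Use Proposition~\ref{rootproposition} to choose, by recursion on $i\in\gw$, filters $G^i\in H_\gb G$ containing $p$ such that $M(G^i)\cap\sum_{j<i}M(G^j)\subseteq Z$. By Claim~\ref{rootclaim},
\begin{equation}
\label{sunflowerequation}
N(G^i)\cap N(G^j)\subseteq A\quad\text{and}\quad\dot x_\gb^{G^i}\neq\dot x_\gb^{G^j}\quad\text{whenever }i\neq j.
\end{equation}
Put $q_i=\dot q^{G^i}$. All these conditions belong to the same poset $Q_\ga$ and share the data decided by $p$.

\begin{claim}
There are $i\neq j$ such that $q_i$ and $q_j$ are compatible.
\end{claim}

\begin{proof}
Thin out so that in each of the boxes covering the supports, the element of the support of $q_i$ is a constant or an injective function of $i$. Only the constant coordinates can cause incompatibility. Treat them one at a time.

In a factor $R(\Gamma_a)$, the coordinates of the conditions $q_i$ are pairwise compatible by Proposition~\ref{safeproposition}. In a factor $R(\Delta_{\ga a})$, it suffices to thin out so that the finitely many sequences $\langle z_i,w_i\rangle_i$ described in Proposition~\ref{frameproposition} become separated. For a linear code, Proposition~\ref{linearproposition}(2) does this. For a similarity code, each sequence falls under one of three cases, possibly after exchanging $z_i$ with $w_i$ for all $i$.

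\smallskip
\noindent\textbf{Case 1.} The points $z_i$ are flat. Use Theorem~\ref{separationtheorem}(a).

\noindent\textbf{Case 2.} All points are spherical and the points $z_i$ lie outside $A^d$. Use (\ref{sunflowerequation}) and Theorem~\ref{separationtheorem}(b).

\noindent\textbf{Case 3.} All points are spherical and lie in $A^d$, and all pairs are $(W,k,m)$-tame for the numbers $k,m$ decided by $p$. Use Theorem~\ref{separationtheorem}(c).
\smallskip

After finitely many steps, an infinite set of indices remains on which the conditions are pairwise compatible.
\end{proof}

Take such $i,j$, and $h\in H_\gb$ with $G^j=hG^i$. As $T_\ga$ acts trivially on $P_\ga$, it can be assumed that $h(\ga)=0$. By (\ref{sunflowerequation}), $h(\gb)\neq0$. The filter $G^i$ contains both $p$ and $hp$, and it evaluates $\dot q$ and $h\dot q$ as $q_i$ and $q_j$. So some common lower bound of $p$ and $hp$ forces $\dot q$ and $h\dot q$ to be compatible. This means that $\langle p,s,\dot q\rangle$ is compatible with $h\langle p,s,\dot q\rangle=\langle hp,s,h\dot q\rangle$.
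\end{proof}

\section{The independence proofs}
\label{finalsection}

Let $G\subseteq P$ be generic. By the c.c.c., every real of $V[G]$ belongs to some $V[G_\ga]$ with $\ga<\gw_1$. The first task is to amalgamate the generic colorings, along the lines of \cite[Proposition 2.10]{z:vitali}.

Let $a\in V[G]$ be a code, and let $\ga_0$ be least such that $a\in V[G_{\ga_0}]$. The \emph{level} of a point $z\in X_a$ is the least $\ga\geq\ga_0$ such that $z\in V[G_\ga]$. For $z$ of level $\ga$, define a finite sequence $c_a(z)$ as follows.

\begin{itemize}
\item If $\ga=\ga_0$, then $c_a(z)=\langle c^0_{\ga a}(z)\rangle$.
\item If $\ga>\ga_0$ and $a$ is a linear code, then $c_a(z)=\langle c^0_{\ga a}(z),c^1_{\ga a}(z)\rangle$.
\item If $\ga>\ga_0$ and $a$ is a similarity code, then $c_a(z)$ lists $c^0_{\ga a}(z)$, $c^1_{\ga a}(z)$, the kind of $z$, and the first box in a fixed enumeration which contains $z$ and has diameter less than $r(z)$. The kind and $r(z)$ are computed from $K_\ga$ and $\mathcal{A}_\ga$.
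\end{itemize}

\begin{proposition}
\label{amalgamationproposition}
$c_a$ is a coloring of $\Gamma_a$ with countably many colors.
\end{proposition}

\begin{proof}
The range is clearly countable. Suppose that $e$ is a monochromatic hyperedge, and let $\ga$ be the largest level of its points. They do not all have level $\ga$, since $c^0_{\ga a}$ is a coloring. So $\ga>\ga_0$, and the points of $e$ of level below $\ga$ are exactly those with all coordinates in $K_\ga$.

In the similarity case, all points of $e$ lie in the box named by their common color, and those of level $\ga$ have the same kind. So Proposition~\ref{smallproposition} applies. In the linear case, Proposition~\ref{linearproposition}(1) applies. Either way, $e$ has two points of level $\ga$ which are adjacent in $\Delta_{\ga a}$. They have different $c^1_{\ga a}$-colors, a contradiction.
\end{proof}

Let $C$ be the set of reals which codes, in a fixed way, the set of all triples $\langle a,z,c_a(z)\rangle$. It is defined from the models $V[G_\ga]$, the chains $\mathcal{A}_\ga$, and the generic colorings. Therefore, it has a $T$-invariant name.

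Consider the model $L(\R,C)$ of $V[G]$. Each of its elements is definable in it from $C$, a real, and ordinals. Since it contains all $\gw$-sequences of reals of the ZFC model $V[G]$, it satisfies DC by the usual argument. Every admissible hypergraph of the model is isomorphic there to some $\Gamma_a$, and $c_a$ belongs to the model. This proves Theorem~\ref{maintheorem}(1).

For the other two items, observe that \emph{every set $S\in L(\R,C)$ has a $T_\gb$-invariant $P$-name for some $\gb<\gw_1$}. Indeed, the real parameter in a definition of $S$ has a $P_\gb$-name for some $\gb$, and $T_\gb$ fixes all $P_\gb$-names. Below, $\pi\colon2^\gw\to\R$ denotes the injection $\pi(x)=\sum_nx(n)3^{-n-1}$.

\begin{proposition}
$L(\R,C)$ contains no Vitali set.
\end{proposition}

\begin{proof}
Suppose that $S$ is one, with a $T_\gb$-invariant name $\dot S$. There are $p\in P$ and $u\in\Q$ such that $p$ forces that $\dot S$ is a Vitali set containing $\pi(\dot x_\gb)+u$. By Theorem~\ref{recurrencetheorem}, there is $h\in H_\gb$ with $h(\gb)\neq0$ such that $p$ and $hp$ are compatible. The condition $hp$ forces $\pi(\dot x_\gb+h(\gb))+u\in\dot S$. Since $h(\gb)$ is nonzero and eventually zero, a common lower bound of $p$ and $hp$ forces $\dot S$ to contain two distinct reals with a rational difference. This is a contradiction.
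\end{proof}

\begin{proposition}
$L(\R,C)$ contains no complete countable section for $\mathbb{E}_1$.
\end{proposition}

\begin{proof}
Suppose that $S$ is one, with a $T_\gb$-invariant name $\dot S$. Let $\dot B$ name the set of all entries of those sequences in $\dot S$ which are $\mathbb{E}_1$-equivalent to $\langle\pi(\dot x_{\gb+n})\colon n\in\gw\rangle$. Elements of $T$ have finite support, so $\dot B$ is $T_\gb$-invariant. There are $p\in P$ and $n\in\gw$ such that $p$ forces $\dot B$ to be a countable set containing $\pi(\dot x_{\gb+n})$.

For $y\in2^\gw\cap V$, let $t_y\in T_\gb$ be equal to $y$ at $\gb+n$ and to zero elsewhere. Then $t_yp$ forces $\dot B$ to be a countable set containing $\pi(\dot x_{\gb+n}+y)$. It follows that the set of those $y$ for which $t_yp$ belongs to the generic filter is forced to be countable. By the c.c.c., it is forced to be covered by one countable set of the ground model. For $y$ outside of that set, the condition $t_yp$ forces the opposite, a contradiction.
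\end{proof}

\noindent This completes the proof of Theorem~\ref{maintheorem}.

\section{Hypergraphs which yield Vitali sets}
\label{problematicsection}

To begin, the finite unions and the finite sets $\Lambda$ in Definition~\ref{admissibledefinition} cannot be replaced by countable ones.

\begin{example}
Let $\Gamma$ be the union of the slim linear hypergraphs on $\R$ given by $x_2-x_0=\lambda(x_1-x_0)$ for $\lambda\in\Q\setminus\{0,1\}$. All ratios of distances in its hyperedges are rational. Any three points in a coset of $\Q$ form a hyperedge, so a coloring of $\Gamma$ by natural numbers uses each color at most twice on each coset. Selecting in each coset the least point of the least color gives a Vitali set in ZF.
\end{example}

\noindent Theorem~\ref{maintheorem2} shows that in higher arity, a single equation can have the same effect. The proof of its first item is a classical Hamel basis argument.

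\begin{proof}[Proof of Theorem~\ref{maintheorem2}(1)]
Write each real as $\sum_{k<m}a_kb_k$, where the $b_k$ are distinct elements of a fixed Hamel basis and the $a_k$ are nonzero rationals. Color it by $\langle a_k,O_k\colon k<m\rangle$, where the $O_k$ are pairwise disjoint rational intervals with $b_k\in O_k$. Suppose that $x_0,\dots,x_5$ have this same color and $x_4\neq x_5$. Then for some $k$, a basis element $b\in O_k$ occurs in $x_4$ but not in $x_5$. Its coefficient in each $x_i$ is $a_k$ or $0$. So its coefficient in $3(x_4-x_5)$ is $3a_k$, while its coefficient in $(x_0-x_1)-(x_2-x_3)$ has absolute value at most $2|a_k|$. The equation therefore fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem2}(2)]
Work in ZF, and let $c\colon\R\to\gw$ be a coloring of $\Gamma_6$. Let $D_n$ be the set of rationals $s$ with $0<|s|<1/5$ such that $c(x)=c(x+s)=n$ for infinitely many reals $x$. Then $D_n=-D_n$. Any $s_0,s_1,s_2\in D_n$, not necessarily distinct, are realized as the differences in three pairwise disjoint pairs of color $n$. Since $c$ is a coloring and $|s_0-s_1-3s_2|<1$, it follows that
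\begin{equation}
\label{freeequation}
s_0-s_1\not\equiv3s_2\pmod 1\quad\text{for all }s_0,s_1,s_2\in D_n.
\end{equation}

\begin{claim}
\label{cubeclaim}
There are positive rationals $u_m$ for $m\in\gw$, with $u_0<1/10$ and $u_{m+1}<u_m/3$, such that for all $n\leq m$, no sum $\sum_{k=n}^m\eta_ku_k$ with $\eta_k\in\{-1,0,1\}$ and $\eta_m\neq0$ belongs to $D_n$.
\end{claim}

\begin{proof}
The required properties of the sequence are absolute, so it can be constructed in the ZFC model $L[\langle D_n\colon n\in\gw\rangle]$. There, the abelian group $\Q/\Z$ carries a translation invariant, finitely additive probability measure $\mu$ defined on all of its subsets. View each $D_n$ as a subset of $\Q/\Z$. The argument follows the usual density proof of Hilbert's cube lemma.

Call $U\subseteq\Q/\Z$ \emph{large} if for every infinite sequence $\langle v_i\colon i\in\gw\rangle$ in $\Q/\Z$ there are $i<j$ with $v_j-v_i\in U$. By Ramsey's theorem, large sets are closed under finite intersections. Finitely many translates of a large set $U$ cover the group, since otherwise one could keep choosing $v_j\notin\bigcup_{i<j}(v_i+U)$. So large sets have positive measure. Every interval around $0$ is large by the pigeonhole principle. If $\mu(E)>0$, then the set $\{u\colon\mu(E\cap(E-3u))>0\}$ is large as well, because two of the sets $E-3v_i$ must meet in a set of positive measure.

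Choose $u_m$ by recursion on $m$. For each $n$ with $\mu(D_n)>0$, keep track of the sets $E_{n,n}=D_n$ and $E_{n,m+1}=E_{n,m}\cap(E_{n,m}-3u_m)$ for $m\geq n$. Let $F_m$ be the finite set of all sums $\sum_{k<m}\eta_ku_k$ with $\eta_k\in\{-1,0,1\}$. Require that $u_m$ be nonzero, as close to $0$ as prescribed, and such that for all $n\leq m$:
\begin{itemize}
\item if $\mu(D_n)=0$, then $u_m\notin D_n+F_m$;
\item if $\mu(D_n)>0$, then $\mu(E_{n,m+1})>0$.
\end{itemize}
These demands are met by all elements of a large set outside a null set. They are invariant under a change of sign, so $u_m$ can be represented by a small positive rational.

Consider a sum $s=\sum_{k=n}^m\eta_ku_k$ with $\eta_m\neq0$. If $\mu(D_n)=0$, then $s\notin D_n$ by the first demand, as $D_n$ and $F_m$ are symmetric. If $\mu(D_n)>0$, write $s=s^+-s^-$, where $s^+$ and $s^-$ are sums of subsets of $\{u_n,\dots,u_m\}$, and pick $v\in E_{n,m+1}$. Both $v+3s^+$ and $v+3s^-$ belong to $D_n$, and their difference is $3s$. So $s\notin D_n$ by (\ref{freeequation}).
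\end{proof}

Define an injection $f\colon2^\gw\to\R$ by $f(x)=\sum_mx(m)u_m$. Let $B$ be the set of reals $y$ such that $c(y)=c(y+s)=n$ for some $n$ and some rational $s\notin D_n$ with $0<|s|<1/5$. It is the union of a sequence of finite sets of reals, so it is countable in ZF. Give each $x\in f^{-1}B$ a color of its own. Give every other $x\in2^\gw$ the color $\langle n,x\restriction n\rangle$, where $n=c(f(x))$.

Suppose that two distinct, eventually equal points $x,x'$ get the same color. It must be of the form $\langle n,x\restriction n\rangle$. Then $f(x')-f(x)$ is a sum as in Claim~\ref{cubeclaim}, so it is not in $D_n$; it is also nonzero and of absolute value less than $1/5$. Hence $f(x)\in B$, a contradiction. Thus, $2^\gw$ has a coloring by natural numbers which is injective on each class of eventual equality.

Finally, assign to $y\in[0,1)$ its factorial digits $\lfloor k!y\rfloor-k\lfloor(k-1)!y\rfloor$ for $k\geq2$, and write the $k$-th digit as a block of $k$ bits. This is an injection of $[0,1)$ into $2^\gw$ which sends reals with a rational difference to eventually equal sequences. Pulling the coloring back, and selecting in each coset of $\Q$ the point of $[0,1)$ with the least color, produces a Vitali set.
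\end{proof}

\end{document}
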